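\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Isometries for weakly unitarily invariant norms]{Surjective isometries of non-commutative spaces with weakly unitarily invariant norms}
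\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the surjective isometries between Banach spaces of operators affiliated with factors (other than $M_n$, $n\leq 5$), for norms that are only assumed to be invariant under unitary conjugation. Unless one of the norms is Euclidean on traceless self-adjoint matrices, such an isometry is a $*$-isomorphism or $*$-anti-isomorphism, multiplied by a scalar and a unitary and perturbed by a map of rank at most two. No ideal property, order continuity or separability is required. Real spaces of self-adjoint operators are also treated, and for these we allow algebras with non-trivial centre.
\end{abstract}

\maketitle

\section{Introduction}

A surjective linear isometry between Banach spaces carries the one-parameter groups of isometries of the first space onto those of the second, and so induces an isomorphism between the Lie algebras of their generators. Since the work of Lumer \cite{Lum}, this has been the main alternative to the extreme point method, by which Kadison \cite{Kad} described the isometries of $C^*$-algebras and de Jager and Conradie \cite{dJC} studied those of the non-commutative spaces $L^{w,1}$, $L^1+L^\infty$ and $L^1\cap L^\infty$. Both methods keep leading to Jordan $*$-isomorphisms, and one would like to know which property of the norm is responsible. We show that, over a factor and apart from a Euclidean exception, the single identity $\norm{uxu^*}=\norm{x}$ is enough.

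Norms satisfying this identity for all unitaries $u$ are called \emph{weakly unitarily invariant}, or unitary similarity invariant. We consider arbitrary Banach spaces of locally measurable operators with such a norm, and call them \emph{invariant spaces}. They may be complex, or real and consist of self-adjoint operators. Symmetric spaces and their self-adjoint parts are examples. So are the spaces of trace-zero elements in these, and $B(H)$ with the numerical radius or one of its generalizations. An invariant space need not be a module over the algebra, and $x$ and $|x|$ need not have the same norm.

For non-Euclidean invariant spaces over factors we prove that every surjective isometry $U$ is given by
\[
U(x)=\lambda\Phi(x)+\phi(x)\id\qquad\text{or}\qquad U(x)=\lambda u\Phi(x)+\phi(x)u+\psi(x)\id
\]
in the real and the complex case, respectively (Theorems \ref{T real} and \ref{T complex}). Here $\Phi$ is a $*$-isomorphism or $*$-anti-isomorphism, $u$ is a unitary, $\lambda$ is a scalar and $\phi,\psi$ are linear functionals. All of the terms can occur. These representations are global in the sense of \cite{dJC}: they hold on the whole space, even when the bounded operators are not dense in it.

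Two lines of earlier work meet here. The first concerns symmetric spaces. Sourour \cite{Sou} treated separable ideals of compact operators. Huang and Sukochev \cite{HS} treated complex symmetric spaces with order continuous norm over semi-finite algebras that are non-atomic, or atomic with atoms of equal trace; spaces with the Fatou property are considered in \cite{FGHS}. Guo and Huang \cite{GH} recently settled the case of self-adjoint parts, for order continuous symmetric norms over non-atomic algebras. All of these results concern bimodules. The second line concerns weakly unitarily invariant norms on matrices. There the isometry groups were found by Guralnick and Li \cite{GL} and by Ga\'al and Guralnick \cite{GG}, using Dynkin's classification \cite{Dyn} of subgroups of the classical groups. That tool is not available in infinite dimensions, where the results known to us deal with particular norms on type I algebras, such as the numerical radius \cite{Chan} and the $q$-numerical radius \cite{GP}.

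Our approach is to decompose the Lie algebra $\g$ spanned by the Hermitian operators into weight spaces for one fixed copy of $\sln$ in the algebra. After the preliminaries, we show in Section \ref{S Euclid} that a non-zero weight which is not a root gives rise to a $C^*$-algebra, whose approximate identity forces the norm to be Euclidean. This step replaces Dynkin's classification. That surplus Hermitian operators should produce Euclidean subspaces is an idea familiar from Kalton and Wood \cite{KW}. In Section \ref{S Herm} we determine $\g$ when all non-zero weights are roots, by attaching coordinates to root vectors as in the theory of root-graded Lie algebras of Berman and Moody \cite{BM}.

Section \ref{S real} deals with real spaces. Here the algebras may have a centre, provided that the isometry respects central elements, and we show that some such proviso is needed. As applications we remove order continuity from the representation theorem of \cite{GH} in the case of factors, and identify certain maximal bounded groups of operators. Complex spaces over factors are the subject of Section \ref{S complex}.

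\section{Preliminaries}

\subsection{The non-commutative setting}

For a von Neumann algebra $\A$, we write $Z(\A)$ for its centre and $LS(\A)$ for the $*$-algebra of locally measurable operators affiliated with it (see \cite{Yea}). This algebra contains $S(\A,\tau)$ for every faithful normal semi-finite trace $\tau$. An element of $LS(\A)$ is \emph{central} if it commutes with $\A$; the central elements are the closed densely defined operators affiliated with $Z(\A)$. Jordan $*$-isomorphisms of von Neumann algebras extend canonically to their algebras of locally measurable operators, and we use the same letter for the extension. We put $L_ax=ax$, $R_ax=xa$ and $\ad a=L_a-R_a$. For the comparison theory of projections we refer to \cite{KR}. Ideals are two-sided and need not be closed. Isometries are linear over the relevant scalar field.

\emph{We assume throughout that each of the algebras $\A$ and $\B$ contains a system of matrix units $(e_{ij})_{i,j=1}^n$ with $\sum e_{ii}=\id$, for some $n\geq6$.} This holds for all von Neumann algebras without a finite type I summand, and for all factors except $M_n$ with $n\leq5$. We fix such a system in $\A$ and let $\cC$ be its relative commutant. Thus every $x\in LS(\A)$ is uniquely a sum $\sum e_{ij}x_{ij}$ with $x_{ij}\in LS(\cC)$.

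The operators $e_{ij}c$, with $i\neq j$ and $c\in\cC$, will be called \emph{root elements}. We have $[e_{ij}c,e_{ji}d]=e_{ii}cd-e_{jj}dc$. The Lie algebra generated by the root elements therefore contains every $x\in\A$ for which $\sum x_{ii}$ is a sum of commutators in $\cC$, and in particular every commutator in $\A$. Every element of a von Neumann algebra is the sum of a central element and finitely many commutators (see \cite{FH,PT} for finite and \cite{Hal} for properly infinite algebras). Hence \emph{the root elements generate the Lie algebra $\A/Z(\A)$}. This Lie algebra is perfect, since $e_{ik}c=[e_{ij}c,e_{jk}]$ for distinct $i,j,k$.

Let $\sln$ be the Lie algebra of traceless linear combinations of the $e_{ij}$; see \cite{Jac} for its representation theory. Under $\ad$, the space $LS(\A)$ is the direct sum of the diagonal matrices, which have weight $0$, and the spaces $e_{ij}LS(\cC)$, whose weights are the \emph{roots} $\ep_i-\ep_j$. Consequently every subspace $V\subseteq LS(\A)$ invariant under $\ad\A$ splits as $V=V_0\oplus\bigoplus_{i\neq j}V_{ij}$. We call the $V_{ij}$ its \emph{blocks}. By the Jacobi identity, the linear span $[\A,V]$ is the sum of the spaces $[r,V]$ over all root elements $r$, that is,
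\begin{equation}\label{e comm}
[\A,V]=\sum_{i\neq j}V_{ij}+\sum_{i\neq j}[e_{ij}\cC,V_{ji}].
\end{equation}

\subsection{Module maps}

Let $W\subseteq LS(\cC)$ be a $\cC$-bimodule. A projection equivalent to a subprojection of a projection in $W$ belongs to $W$. Since $e\vee f-f\precsim e$, the projections in $W$ form an upward directed set, whose supremum is central. If $w\in W$, the spectral projection $f_k$ of $|w|$ for $[1/k,k]$ belongs to $W$, and hence so does the left support of the bounded operator $wf_k$. We call $W$ \emph{full} if the supremum of its projections is $\id$. In that case $aW=0$ or $Wa=0$ implies $a=0$. Over a factor every non-zero bimodule is full.

\begin{lem}\label{L module}
Suppose $W$ is full and $s:W\to LS(\cC)$ is linear, with $s(wc)=s(w)c$ for all $w\in W$ and $c\in\cC$.
\begin{enumerate}
\item If the operators $s(e)$, for $e$ a projection in $W$, are uniformly bounded, then $s=L_a$ for some $a\in\cC$.
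\item The hypothesis of \textup{(1)} holds if $W$ has a norm with $\norm{cwd}\leq\norm{c}_\infty\norm{w}\norm{d}_\infty$ and $s$ is a bounded map of $W$ into itself.
\item If also $s(cw)=cs(w)$ for all $w$ and $c$, then $s=L_z$ for some central $z\in LS(\cC)$.
\end{enumerate}
\begin{proof}
The map $s$ is determined by its values on projections. Indeed, if $f_k$ is as above and $e_k$ is the left support of $wf_k$, then $s(w)f_k=s(e_k)wf_k$ and $s(w)(\id-\sup f_k)=0$.

(1) We have $s(e)=s(e')e$ whenever $e\leq e'$. The bounded net $(s(e))$ therefore converges strongly to some $a\in\cC$ with $s(e)=ae$ for all $e$.

(2) Let $t>\norm{s}$ and let $g\leq e$ be the spectral projection of $|s(e)|$ for $(t,\infty)$. Then $g=c\,s(e)g=c\,s(g)$ for some $c\in\cC$ with $\norm{c}_\infty\leq1/t$. Thus $\norm{g}\leq t^{-1}\norm{s}\norm{g}$, and $g=0$.

(3) The operator $s(e)=es(e)e$ commutes with $e\cC e$. So $s(e)=z_ee$ for a unique central $z_e$ supported on the central support of $e$. Comparison with $e\vee f$ shows that $z_e$ and $z_f$ agree on the product of the two central supports. Choose projections $e_\iota\in W$ whose central supports are orthogonal with sum $\id$, and put $z=\sum z_{e_\iota}$. Then $s(e)=ze$ for all $e$.
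\end{proof}
\end{lem}

The corresponding statements for left module maps follow by symmetry.

\subsection{Invariant spaces and Hermitian operators}

An \emph{invariant space} over $\A$ is a Banach space $E$ which is either a complex subspace of $LS(\A)$ or a real subspace of $LS(\A)^{sa}$, such that
\[
uxu^*\in E\quad\text{and}\quad\norm{uxu^*}=\norm{x}\qquad(x\in E,\ u\in\A\text{ unitary}).
\]
To discard summands on which the unitaries act trivially, we also require that $qE$ contains a non-central operator for every non-zero central projection $q$. In the complex case put $X=E$. In the real case put $X=E+iE$, with the norm $\norm{x+iy}=\sup_t\norm{x\cos t+y\sin t}$. Then $X$ is a complex invariant space, and surjective isometries between real spaces extend to surjective isometries between their complexifications.

A bounded operator $H$ on a complex Banach space is \emph{Hermitian} if $e^{itH}$ is an isometry for all real $t$. A bounded operator $K$ on a real Banach space is \emph{skew-Hermitian} if $e^{tK}$ is an isometry for all real $t$. If $E$ is complex, let $\h$ be the set of Hermitian operators on $X$. If $E$ is real, let $\h$ consist of the operators $iK$ on $X$, where $K$ is skew-Hermitian on $E$; these are Hermitian. In both cases put
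\[
\g=\g(E)=\h+i\h,\qquad(H_1+iH_2)^\sharp=H_1-iH_2.
\]
We use the following standard facts (see \cite{BD} and \cite{Sin}).
\begin{itemize}
\item[(H1)] The Hermitian operators on a Banach space form a real linear space, and $H$ and $iH$ are both Hermitian only if $H=0$. Moreover, $\g$ is a closed Lie subalgebra of $B(X)$, the involution $\sharp$ is continuous, and $[D_1,D_2]^\sharp=[D_2^\sharp,D_1^\sharp]$.
\item[(H2)] A Hermitian operator has real spectrum, and its norm equals its spectral radius.
\item[(H3)] If $H$ is Hermitian and $H^2x=0$, then $Hx=0$, because $e^{itH}x=x+itHx$ is bounded in $t$.
\end{itemize}
A surjective isometry $U:E\to F$ induces a Lie isomorphism $\Theta(D)=UDU^{-1}$ from $\g(E)$ onto $\g(F)$ which preserves $\sharp$. In particular $\g$ is invariant under conjugation by permutation matrices, so that we may permute indices.

\begin{lem}\label{L basic}
Suppose $E$ is an invariant space over $\A$.
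\begin{enumerate}
\item For every $a\in\A$ we have $\ad a\in\g$ and $(\ad a)^\sharp=\ad a^*$.
\item There is a full bimodule $W\subseteq LS(\cC)$ with $X_{ij}=e_{ij}W$ for all $i\neq j$. The norm $\norm{w}=\norm{e_{ij}w}$ is complete and independent of $i,j$, and $\norm{cwd}\leq\norm{c}_\infty\norm{w}\norm{d}_\infty$.
\end{enumerate}
\begin{proof}
(1) If $p$ is a projection, then
\[
e^{itp}xe^{-itp}=x+(e^{it}-1)pxp^\perp+(e^{-it}-1)p^\perp xp.
\]
So $\ad p$ is a linear combination of three isometries of $X$, and $\ad p\in\h$. For a unitary $u\in\cC$, the operator $\frac12(e_{ii}+e_{jj}+e_{ij}u+e_{ji}u^*)$ is a projection. Using both $u$ and $\sqrt{-1}\,u$, we obtain the assertion for $a=e_{ij}u$, and hence for all root elements. These generate $\A/Z(\A)$.

(2) The projections of $X$ onto its blocks are polynomials in the $\ad e_{ii}$, and so are bounded. Conjugation by permutation matrices and diagonal unitaries shows that $W$ and its norm are independent of $i,j$, and that $\norm{uwv}=\norm{w}$ for unitaries $u,v\in\cC$. Every element of the open unit ball of $\cC$ is a convex combination of unitaries \cite{KP}, which gives the bimodule inequality. Suppose $q$ is a central projection with $qW=0$, and let $x\in X$. Then $qx$ is diagonal. The $(i,j)$ entry of $[e_{ij}c,x]$ lies in $W$, so $q(cx_{jj}-x_{ii}c)=0$ for all $c\in\cC$ and $i\neq j$. Thus $qx$ is central for every $x$, and $q=0$.
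\end{proof}
\end{lem}

\begin{lem}\label{L intertwine}
Suppose $E$ is an invariant space over $\A$.
\begin{enumerate}
\item If a linear map $\Delta:X\to LS(\A)$ commutes with $\ad r$ for all root elements $r$, then there is a central $z\in LS(\A)$ such that $\Delta-L_z$ has central values and vanishes on $[\A,X]$.
\item If $a\in\A$ and $[a,x]$ is central for every $x\in X$, then $a$ is central. In particular, the Lie algebra $\ad\A\subseteq\g$ is isomorphic to $\A/Z(\A)$ and has trivial centre.
\end{enumerate}
\begin{proof}
(1) The map $\Delta$ commutes with $\ad\A$, so $\Delta(e_{ij}w)=e_{ij}s_{ij}(w)$ for some maps $s_{ij}$. For distinct $i,j,k$ we have $s_{kj}(cw)=cs_{ij}(w)$ and $s_{ik}(wc)=s_{ij}(w)c$. Hence the $s_{ij}$ are all the same bimodule map, which is some $L_z$ by Lemma \ref{L module}. For $x\in X_0$ we get $[r,\Delta x-zx]=(\Delta-L_z)[r,x]=0$ for all root elements $r$. So $\Delta-L_z$ has central values. As it commutes with $\ad\A$, it vanishes on $[\A,X]$.

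(2) For distinct $i,j,k$, the $(k,j)$ and $(i,j)$ entries of $[a,e_{ij}w]$ are $a_{ki}w$ and $a_{ii}w-wa_{jj}$. Both vanish for all $w\in W$. Since $W$ is full, $a$ is diagonal, and its diagonal entries are equal and central. The statement about the centre follows by taking $X=\A$.
\end{proof}
\end{lem}

The Lie algebra $\g$ is an $\sln$-submodule of $B(X)$. It is therefore the direct sum of finitely many weight spaces $\g_\mu$, where each $\mu$ is a difference of two weights of $X$, and $\g_\mu^\sharp=\g_{-\mu}$. We write $\g_{ij}$ for $\g_{\ep_i-\ep_j}$ and call its elements \emph{root vectors}. A weight which is neither zero nor a root will be called \emph{exceptional}.

\section{Exceptional weights and Euclidean norms}\label{S Euclid}

In this section we show that $\g$ can have an exceptional weight only if the norm is Euclidean on part of the algebra. We will extract from such a weight operators which move one block to another and leave almost everything else alone. Their coefficients form a $C^*$-algebra, and its approximate identity yields isometric rotations.

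By a \emph{matrix subalgebra} of $\A$ we mean a $*$-subalgebra $\M$ isomorphic to some $M_m$; its unit need not be $\id$. Let $\M^0$ be its space of traceless self-adjoint elements. We say that $E$ has a \emph{Euclidean part} if there is a non-zero projection $p\in\A$ with the following property. Whenever $\M\cong M_m$ is a matrix subalgebra with $m\geq5$ whose minimal projections are $\precsim p$, we have $\M^0\subseteq E$, and for every $y\in E$ commuting with $\M$ the function $x\mapsto\norm{x+y}$ on $\M^0$ depends only on $\tr(x^2)$.

Over a factor a simpler notion suffices. We call an invariant space $E$ over a factor \emph{Euclidean} if the factor is semi-finite and, for every matrix subalgebra $\M$ whose unit is a finite projection, $\M^0\subseteq E$ and the norm of $E$ is proportional to the $L^2$-norm on $\M^0$.

\begin{lem}\label{L factor}
An invariant space over a factor which has a Euclidean part is Euclidean.
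\begin{proof}
Let $(f_{rs})$ be matrix units of an algebra $\M$ as in the definition. Put $x_1=f_{12}+f_{21}$ and $x_2=x_1+f_{34}+f_{43}$, so that $\norm{x_2}=\sqrt2\norm{x_1}$. In a type III factor the spectral projections of $x_1$ and $x_2$ for each of $1,-1,0$ would be equivalent, making $x_1$ and $x_2$ unitarily equivalent. So the factor is semi-finite. Every matrix subalgebra with finite unit is contained in one of size at least $5$ whose minimal projections are $\precsim p$. In type II one subdivides the minimal projections, and in type I one takes a corner of finite rank.
\end{proof}
\end{lem}

\begin{lem}\label{L radial}
Let $m\geq5$, let $(f_{rs})$ be the matrix units of $M_m$, and define $K$ on $M_m$ by
\begin{equation}\label{e K}
Kf_{12}=f_{34},\quad Kf_{34}=-f_{12},\quad Kf_{21}=f_{43},\quad Kf_{43}=-f_{21},
\end{equation}
and $Kf_{rs}=0$ otherwise. A convex function $N$ on $M_m^0$ which is invariant under unitary conjugation and under the maps $e^{tK}$, $t\in\mathbb{R}$, depends only on $\tr(x^2)$.
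\begin{proof}
For almost every $x$, the function $N$ has a gradient $y\in M_m^0$ at $x$ and the eigenvalues $\xi_r$ of $x$ are distinct. Unitary invariance gives $[x,y]=0$, so $y$ is diagonal in an eigenbasis of $x$, with eigenvalues $\eta_r$. It also shows that the identity $\tr(yKx)=0$ holds with $K$ defined in any orthonormal basis. Rotate the eigenbasis through $\pi/4$ in two disjoint coordinate planes $\{r,s\}$ and $\{r',s'\}$, and let these play the roles of $\{1,2\}$ and $\{3,4\}$. The identity becomes
\[
(\xi_r-\xi_s)(\eta_{r'}-\eta_{s'})=(\xi_{r'}-\xi_{s'})(\eta_r-\eta_s).
\]
Thus the slopes $(\eta_r-\eta_s)/(\xi_r-\xi_s)$ agree for disjoint pairs. As $m\geq5$, any two pairs are disjoint or are both disjoint from a third. So all slopes agree, and $y$ is a multiple of $x$. A locally Lipschitz function whose gradient is radial almost everywhere is invariant under all rotations.
\end{proof}
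\end{lem}

For a pair $\alpha=(i,j)$ of distinct indices, write $\bar\alpha=(j,i)$ and $w_\alpha=e_{ij}w$. Give $B(W)\oplus B(W)$ the maximum norm and the product
\[
(S_1,S_2)(T_1,T_2)=(S_1T_1,T_2S_2).
\]
For pairs $\alpha,\beta$ with no common index and $S=(S_1,S_2)$, define $Q_{\beta\alpha}(S)\in B(X)$ by
\[
w_\alpha\mapsto(S_1w)_\beta,\qquad w_{\bar\beta}\mapsto-(S_2w)_{\bar\alpha},
\]
letting it vanish on $X_0$ and on all other blocks. Let $\Q$ be the set of all $S$ for which $Q_{\beta\alpha}(S)\in\g$ and $Q_{\beta\alpha}(S)^\sharp=Q_{\alpha\beta}(S^\dagger)$ for some $S^\dagger$. Permuting indices shows that neither $\Q$ nor $S^\dagger$ depends on $\alpha$ and $\beta$.

\begin{lem}\label{L Cstar}
With the involution $\dagger$, the space $\Q$ is a $C^*$-algebra, and it is invariant under $(S_1,S_2)\mapsto(S_2,S_1)$. If $g\in\cC$ is a projection and $P=(L_gR_g,L_gR_g)$, then $PSP\in\Q$ and $(PSP)^\dagger=PS^\dagger P$ for every $S\in\Q$.
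\begin{proof}
By (H1), $\Q$ is a closed subspace on which $\dagger$ is a conjugate-linear involution. Since $n\geq6$, there are three mutually disjoint pairs $\alpha,\beta,\gamma$, and
\[
[Q_{\gamma\beta}(S),Q_{\beta\alpha}(T)]=Q_{\gamma\alpha}(ST).
\]
It follows that $\Q$ is an algebra and that $(ST)^\dagger=T^\dagger S^\dagger$. Now let $T=S^\dagger$. The operator $H=Q_{\beta\alpha}(S)+Q_{\alpha\beta}(T)$ is Hermitian, and $\norm{S}\leq\norm{H}$. Its square acts on the blocks $\alpha,\beta,\bar\alpha,\bar\beta$ as $T_1S_1$, $S_1T_1$, $S_2T_2$, $T_2S_2$, and vanishes elsewhere. Writing $\operatorname{spr}$ for the spectral radius, we obtain from (H2) that
\[
\norm{S}^2\leq\operatorname{spr}(H^2)=\max\{\operatorname{spr}(T_1S_1),\operatorname{spr}(S_2T_2)\}\leq\norm{S^\dagger S}.
\]
So $\Q$ is a $C^*$-algebra. The invariance follows from $Q_{\beta\alpha}(S_1,S_2)=-Q_{\bar\alpha\bar\beta}(S_2,S_1)$.

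Finally, let $\beta=(k,l)$, $P_1=(L_g,R_g)$ and $P_2=(R_g,L_g)$. Evaluation on the blocks gives
\begin{align*}
[\ad(e_{kk}g),Q_{\beta\alpha}(S)]&=Q_{\beta\alpha}(P_1S),&[Q_{\alpha\beta}(T),\ad(e_{kk}g)]&=Q_{\alpha\beta}(TP_1),\\
[\ad(e_{ll}g),Q_{\beta\alpha}(S)]&=-Q_{\beta\alpha}(P_2S),&[Q_{\alpha\beta}(T),\ad(e_{ll}g)]&=-Q_{\alpha\beta}(TP_2).
\end{align*}
Hence $P_iS\in\Q$ and $(P_iS)^\dagger=S^\dagger P_i$. Since $P=P_1P_2=P_2P_1$, the last assertion follows.
\end{proof}
\end{lem}

\begin{lem}\label{L nonzero}
If $\g$ has an exceptional weight, then $\Q\neq\{0\}$.
\begin{proof}
Up to a permutation, the possible exceptional weights are
\[
2\ep_1-2\ep_2,\quad2\ep_1-\ep_2-\ep_4,\quad\ep_1+\ep_3-2\ep_2,\quad\mu=\ep_1+\ep_3-\ep_2-\ep_4.
\]
If $\nu=\sum\nu_i\ep_i$ and $\nu_i>\nu_j$, then the action of $e_{ji}$ is injective on $\g_\nu$, by the representation theory of $\mathfrak{sl}_2$. Applying $e_{31}$, $e_{24}$ or both if necessary, we find a non-zero $D\in\g_\mu$. It maps
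\[
X_{21}\to X_{34},\quad X_{43}\to X_{12},\quad X_{41}\to X_{32},\quad X_{23}\to X_{14}
\]
and vanishes on the other weight spaces, while $D^\sharp$ reverses these arrows. In particular $D^2=0$. Write $D=H_1+iH_2$ with $H_1,H_2\in\h$. If $D$ commuted with $D^\sharp$, every character of a maximal commutative algebra containing $H_1$ and $H_2$ would be real on both and zero on $D$, and (H2) would give $D=0$. Hence $D^\sharp D\neq0$ or $DD^\sharp\neq0$. After interchanging $D$ and $D^\sharp$ and permuting indices if necessary, we may assume that $D^\sharp D$ is non-zero on $X_{21}$.

Let $D'$ be the conjugate of $D^\sharp$ by the permutation $(2\,5)(1\,6)$. It maps
\[
X_{34}\to X_{56},\quad X_{65}\to X_{43},\quad X_{35}\to X_{46},\quad X_{64}\to X_{53}.
\]
Comparing the two lists, we see that $[D',D]$ has only the components $X_{21}\to X_{56}$ and $X_{65}\to X_{12}$. The first is non-zero, because the permutation fixes $X_{34}$ pointwise. Likewise $[D',D]^\sharp=[D^\sharp,D'^\sharp]$ has only the components $X_{56}\to X_{21}$ and $X_{12}\to X_{65}$. So $[D',D]=Q_{(5,6)(2,1)}(S)$ with $0\neq S\in\Q$.
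\end{proof}
\end{lem}

\begin{thm}\label{T weights}
If the invariant space $E$ has no Euclidean part, then every non-zero weight of $\g(E)$ is a root.
\begin{proof}
Suppose not. Then $\Q\neq\{0\}$. Let $W_1$ be the closed linear span of the ranges of the operators $S_1$, for $S\in\Q$. By Lemma \ref{L Cstar} it is also the closed span of the ranges of the $S_2$. It is a bimodule, since conjugation of $Q_{\beta\alpha}(S)$ by a suitable diagonal unitary replaces $S_1$ by $L_uR_vS_1$, for any given unitaries $u,v\in\cC$. It therefore contains a non-zero projection $f$. Let $(V^\iota)$ be a self-adjoint contractive approximate identity of $\Q$. From $V^\iota S\to S$ and $SV^\iota\to S$ we get $V^\iota_1w\to w$ and $V^\iota_2w\to w$ for all $w\in W_1$.

We show that $p=e_{11}f$ gives a Euclidean part. Let $\M$ have matrix units $(f_{rs})_{r,s=1}^m$, with $m\geq5$ and $f_{11}\sim e_{11}g$ for some projection $g\leq f$. There is a partial isometry from $p_1=\sum_{r\leq4}f_{rr}$ to $p_2=\sum_{r\leq4}e_{rr}g$ which conjugates $f_{rs}$ to $e_{rs}g$ for $r,s\leq4$. It extends to a unitary, because $p_1^\perp\sim p_2^\perp$. Indeed, on the central summand where $g$ is finite this is standard. On the complementary summand $g$ is properly infinite, and $p_1^\perp$ and $p_2^\perp$ are both equivalent to the unit, as they dominate $f_{55}$ and $e_{55}g$. So we may assume that $f_{rs}=e_{rs}g$ for $r,s\leq4$. Then $f_{12}\in X$, and invariance under $\ad\M$ gives $\M^0\subseteq E$.

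Let $\alpha=(1,2)$, $\beta=(3,4)$ and let $P$ be as in Lemma \ref{L Cstar}. Put
\[
K_\iota=Q_{\beta\alpha}(PV^\iota P)-Q_{\alpha\beta}(PV^\iota P),\qquad K=Q_{\beta\alpha}(P)-Q_{\alpha\beta}(P).
\]
We have $K_\iota\in\g$ and $K_\iota^\sharp=-K_\iota$, so the maps $e^{tK_\iota}$ are isometries. Let $X'$ be the closed subspace of those $x\in X$ with $gx_{ij}g\in W_1$ for $(i,j)\in\{\alpha,\beta,\bar\alpha,\bar\beta\}$. It is invariant under $K$ and all $K_\iota$, and on it the bounded net $(K_\iota)$ converges strongly to $K$. Thus $e^{tK}$ is isometric on $X'$.

The element $Kx$ depends only on $f_{11}xf_{22}$, $f_{22}xf_{11}$, $f_{33}xf_{44}$ and $f_{44}xf_{33}$. If $y\in E$ commutes with $\M$, it follows that $y\in X'$ and $Ky=0$. Also $\M^0\subseteq X'$, and $K$ acts there by \eqref{e K}. Lemma \ref{L radial} now applies to $N(x)=\norm{x+y}$.
\end{proof}
\end{thm}

\section{Hermitian operators on invariant spaces}\label{S Herm}

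Throughout this section $E$ is an invariant space over $\A$ with no Euclidean part. Our aim is to describe $\g$. The tool is the following consequence of Theorem \ref{T weights}:
\begin{equation}\label{e commute}
[\g_{ij},\g_{kl}]=0\qquad\text{whenever }j\neq k\text{ and }i\neq l.
\end{equation}
We treat root vectors first and then operators of weight zero. For reasons of weight, an operator in $\g_{12}$ has only the components
\[
X_{2k}\to X_{1k},\quad X_{k1}\to X_{k2}\quad(k\geq3),\qquad X_{21}\to X_0,\quad X_0\to X_{12}.
\]

\begin{lem}\label{L symbol}
For every $D\in\g_{ij}$ there is a unique pair $(a,b)\in\cC\oplus\cC$, called the \emph{symbol} of $D$, such that
\[
D(e_{jk}w)=e_{ik}aw,\qquad D(e_{ki}w)=-e_{kj}wb\qquad(k\neq i,j,\ w\in W).
\]
The symbol of $D^\sharp$ is $(a^*,b^*)$. If $D'\in\g_{jk}$ has symbol $(a',b')$ and $k\neq i$, then $[D,D']$ has symbol $(aa',bb')$. If $E$ is real, then $a=b$.
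\begin{proof}
Take $(i,j)=(1,2)$ and write $D(e_{2k}w)=e_{1k}s_k(w)$. For distinct $k,l\geq3$, the operator $D$ commutes with $\ad(e_{kl}c)$, which gives $s_l(wc)=s_k(w)c$. By Lemma \ref{L module} the $s_k$ all equal some $L_a$. The element $b$ is found in the same way, and the formula for $[D,D']$ follows by evaluation on the blocks.

The Hermitian operator $H=D+D^\sharp$ leaves $X_{13}+X_{23}$ invariant. If $a=0$, then $H^2=0$ on this subspace. By (H3), $H$ vanishes there, so the first entry of the symbol of $D^\sharp$ is $0$. Since $\ad(e_{12}a)$ has symbol $(a,a)$, we can apply this to $D-\ad(e_{12}a)$ and find that the first entry is $a^*$ in general. The second entry is treated likewise, using $X_{31}+X_{32}$.

If $E$ is real, then $D^\sharp x=-(D(x^*))^*$. Hence $D^\sharp(e_{13}w)=e_{23}b^*w$, and $a=b$.
\end{proof}
\end{lem}

\begin{lem}\label{L injective}
A root vector is determined by its symbol.
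\begin{proof}
Suppose $D\in\g_{12}$ has symbol zero, and put $H=D+D^\sharp$. Then $H$ maps $X_{12}+X_{21}$ into $X_0$, maps $X_0$ into $X_{12}+X_{21}$, and vanishes on the other blocks. For $x\in X_{21}$ and $k\geq3$, \eqref{e commute} gives $[e_{1k},Dx]=D[e_{1k},x]=0$ and $[e_{k2},Dx]=D[e_{k2},x]=0$. So the diagonal matrix $Dx$ has equal diagonal entries. The same holds for $D^\sharp x$ when $x\in X_{12}$.

Let $\Pi$ be conjugation by the permutation matrix of $(1\,3)(2\,4)$. By \eqref{e commute}, $H'=\Pi H\Pi^{-1}$ commutes with $H$. For $x\in X_{12}+X_{21}$ we have $H'x=0$ and $\Pi Hx=Hx$, and therefore
\[
\Pi H^2x=H'Hx=HH'x=0.
\]
By (H3), $Hx=0$. It follows that $H^2=0$ on $X$, so that $H=0$ and $D=0$.
\end{proof}
\end{lem}

We say that $E$ is of \emph{inner type} if every root vector has a symbol of the form $(a,a)$, and of \emph{two-sided type} otherwise. This refers to the fixed system of matrix units. Real spaces are of inner type.

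\begin{lem}\label{L zero}
For every $D\in\g_0$ there are diagonal matrices $a,b\in\A$ such that, for each root element $r=e_{ij}c$, the symbol of $[D,\ad r]$ consists of the $(i,j)$ entries of $[a,r]$ and $[b,r]$. If $E$ is of inner type, we may take $a=b$.
\begin{proof}
Let $\delta_{ij}(c)$ be the first entry of that symbol. By Lemma \ref{L symbol} and the Jacobi identity,
\[
\delta_{ik}(cd)=\delta_{ij}(c)d+c\,\delta_{jk}(d)\qquad(i,j,k\text{ distinct}).
\]
Taking $c=d=\id$ shows that $\delta_{ij}(\id)=c_i-c_j$ for some $c_i\in\cC$. The maps $c\mapsto\delta_{ij}(c)-c_ic+cc_j$ satisfy the same identity and vanish at $\id$. So they all coincide with one derivation of $\cC$, which equals $\ad c_0$ for some $c_0\in\cC$ by \cite[4.1.3 and 4.1.6]{Sak}. Put $a=\sum e_{ii}(c_i+c_0)$. The second entry gives $b$ in the same way.
\end{proof}
\end{lem}

\begin{thm}\label{T inner}
Suppose $E$ is of inner type, and let $\z$ be the centralizer of $\ad\A$ in $\g$. Then $\g=\ad\A\oplus\z$, and the operators in $[\z,\z]$ have central values. If $E$ is real and $\A$ is a factor, every skew-Hermitian operator on $E$ has the form $x\mapsto i[a,x]$ with $a\in\A^{sa}$.
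\begin{proof}
By Lemma \ref{L injective}, $\g_{ij}=\ad(e_{ij}\cC)$. If $D\in\g_0$ and $a$ is as in Lemma \ref{L zero}, then $D-\ad a$ commutes with $\ad r$ for every root element $r$, and so lies in $\z$. The sum is direct by Lemma \ref{L intertwine}(2). By Lemma \ref{L intertwine}(1), an element of $\z$ acts on the blocks as multiplication by a central operator. A commutator of two such elements vanishes on the blocks and therefore has central values.

Both summands are invariant under $\sharp$. For the last assertion it therefore suffices to show that a skew-Hermitian $K\in\z$ is zero. It acts on the blocks as a scalar. This scalar is real because $K$ preserves self-adjointness, and hence is zero because $e^{tK}$ is isometric. So $K$ maps $E$ into $\mathbb{R}\id$, and $K^2=tK$ for some real $t$. By (H2) and (H3), $K=0$.
\end{proof}
\end{thm}

In the remaining case, the Hermitian operators become two-sided multiplications after a correction of rank at most one.

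\begin{thm}\label{T two}
Suppose $\A$ is a factor and $E$ is of two-sided type. There is a linear functional $\phi_E$ on $E$, vanishing on $[\A,E]$, such that $\Lambda x=x+\phi_E(x)\id$ has the following properties.
\begin{enumerate}
\item For each $D\in\g$ there are $a,b\in\A$ with $\Lambda D=(L_a-R_b)\Lambda$.
\item The pair $(a,b)$ is unique modulo $\CC(\id,\id)$. The resulting map $\sigma:\g\to(\A\oplus\A)/\CC(\id,\id)$ is a Lie homomorphism, and $\sigma(D^\sharp)=\sigma(D)^*$.
\item There is a non-zero ideal $\J$ of $\A$ such that $\J\subseteq\Lambda E$, and such that $(k,0)$ and $(0,k)$ lie in the range of $\sigma$ for every $k\in[\A,\J]$.
\end{enumerate}
\begin{proof}
Let $I$ be the set of those $a\in\cC$ for which $(a,0)$ is a symbol, and let $D^{ij}_a\in\g_{ij}$ be the root vector with this symbol. We abbreviate $D^{12}_a$ to $D_a$. By hypothesis $I\neq\{0\}$. Comparison of symbols gives
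\begin{equation}\label{e ideal}
[\ad(e_{11}c),D_a]=D_{ca},\qquad[\ad(e_{22}c),D_a]=-D_{ac},
\end{equation}
so $I$ is an ideal of $\cC$.

We first construct $\phi_E$. Put $\Gamma_ax=D_ax-e_{12}ax$. This map vanishes on every block except possibly $X_{21}$, and it commutes with $\ad(e_{kl}c)$ whenever $k\neq2$ and $l\neq1$. For $x\in X_{21}$, the diagonal matrix $\Gamma_ax$ therefore commutes with $e_{1k}c$ and $e_{k2}c$ for $k\geq3$, and so is a scalar. It follows that $\Gamma_a$ annihilates
\[
[e_{kl}c,e_{lk}w]=e_{kk}cw-e_{ll}wc\qquad(k\neq2,\ l\neq1,\ k\neq l).
\]
These elements have the same span as those with arbitrary $k\neq l$, which is $X_0\cap[\A,E]$ by \eqref{e comm}. For $x\in X_0$ write $\Gamma_ax=e_{12}\omega(a,x)$. The relations \eqref{e ideal} also hold for the maps $\Gamma_a$, and $\Gamma_a[e_{ii}c,x]=0$. Hence
\[
\omega(ca,x)=c\,\omega(a,x),\qquad\omega(ac,x)=\omega(a,x)c.
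\]
By Lemma \ref{L module}(3), applied to $I$, there is a scalar $\phi_E(x)$ with $\omega(a,x)=\phi_E(x)a$ for all $a\in I$. Extend $\phi_E$ by zero on the blocks. It vanishes on $[\A,E]$, so $\Lambda$ commutes with $\ad\A$. For a projection $p$ and $s=2p-\id$ we have $x-sxs=2[p,[p,x]]$, so $\phi_E$ is invariant under permutations of the indices. We conclude that, for all $i\neq j$, the element $D^{ij}_ax-e_{ij}a\Lambda x$ is a scalar, and is zero if $x_{ji}=0$.

Next we prove (1) for root vectors. The identity $\Lambda D_ax=e_{12}a\Lambda x$ holds when $x_{21}=0$, since $D_ax$ then lies in the sum of the blocks. For $x\in X_{21}$ we have $\Lambda D_ax=e_{12}ax+t\id$ for some scalar $t$. If $0\neq a'\in I$, then \eqref{e commute} gives
\[
0=D_aD^{34}_{a'}x=D^{34}_{a'}D_ax=e_{34}a'\Lambda D_ax=te_{34}a',
\]
so $t=0$. A root vector in $\g_{ij}$ with symbol $(a,b)$ equals $\ad(e_{ij}b)+D^{ij}_{a-b}$. It therefore satisfies (1) with the pair $(e_{ij}a,e_{ij}b)$.

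Now let $D\in\g_0$, take $a,b$ from Lemma \ref{L zero} and put $G=L_a-R_b$. By the case of root vectors, $\Lambda D-G\Lambda$ commutes with $\ad r$ for all root elements $r$. By Lemma \ref{L intertwine}, after adding a scalar to $a$ we have $\Lambda Dx=G\Lambda x+\chi(x)\id$, where the functional $\chi$ vanishes on the blocks. For $0\neq c\in I$ this gives
\[
\Lambda[D,D_c]x=[a,e_{12}c]\Lambda x+\chi(D_cx)\id-\chi(x)e_{12}c.
\]
Evaluation on $X_{23}$ and $X_{31}$ determines the symbol of the root vector $[D,D_c]$, and shows that it satisfies (1) with the pair $([a,e_{12}c],0)$. Evaluation on $X_0$ then gives $\chi=0$. This proves (1).

Let $J$ be the non-zero ideal of $\cC$ spanned by the products $aw$ with $a\in I$ and $w\in W\cap\cC$, and put $\J=\sum_{i,j}e_{ij}J$. Since $J\subseteq W$ and $\Lambda D^{ij}_a(e_{ji}w)=e_{ii}aw$, we have $\J\subseteq\Lambda E$. If $L_a=R_b$ on a non-zero ideal of a factor, then $a=b\in\CC\id$. So $\sigma$ is well defined, and it is a Lie homomorphism. The set of those $k$ for which $(k,0)$ lies in its range is a subspace, is invariant under $\ad\A$, and contains $e_{ij}J$ for $i\neq j$. By \eqref{e comm} it contains $[\A,\J]$. As $\sigma(\ad k)=(k,k)$, we obtain (3).

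It remains to check the involution. For root vectors this is Lemma \ref{L symbol}. Let $H\in\g_0$ be Hermitian, with diagonal pair $(a,b)$. Restricting $H$ to $X_{ij}$, we see that $L_{a_{ii}}-R_{b_{jj}}$ is Hermitian on $W$. So are $L_c$ and $R_c$ for self-adjoint $c$. By (H1), $(\operatorname{Im}a_{ii})w=w\operatorname{Im}b_{jj}$ for all $w\in W$ and $i\neq j$. Thus $\operatorname{Im}a=\operatorname{Im}b\in\mathbb{R}\id$, and $\sigma(H)$ is self-adjoint.
\end{proof}
\end{thm}

\section{Surjective isometries between real invariant spaces}\label{S real}

Let $U:E\to F$ be a surjective isometry between invariant spaces over $\A$ and $\B$, and let $\Theta(D)=UDU^{-1}$. In this section we treat spaces of inner type, which include all real spaces without a Euclidean part. We use $\Theta$ to carry our copy of $\sln$ into $\B$, and then recognize its image as coming from a system of matrix units. The recognition is the content of the first lemma. A Lie homomorphism $\pi:\sln\to\B$ with $\pi(x^*)=\pi(x)^*$ will be called a \emph{$*$-representation}. We denote the highest weights of the standard representation and of its dual by $\varpi$ and $\varpi^*$.

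\begin{lem}\label{L rep}
Suppose $\pi:\sln\to\B$ is a $*$-representation and $\J$ is a weakly dense ideal of $\B$ in which no exceptional weight occurs for $\ad\circ\pi$. Then there are central projections $q_0,q_+,q_-$ with sum $\id$ such that $q_0\pi=0$, $q_+\pi$ extends to a unital $*$-homomorphism $M_n\to q_+\B$, and $-q_-\pi$ extends to a unital $*$-anti-homomorphism $M_n\to q_-\B$.
\begin{proof}
The map $\pi$ integrates to a unitary representation of $SU(n)$ with bounded weights. So it is a sum of finitely many isotypic components, whose projections $q_\mu\in\B$ are indexed by highest weights. The projections $p_\mu^+,p_\mu^-\in\B$ onto the highest and lowest weight vectors of type $\mu$ have the same central support as $q_\mu$. If the central supports of $q_\mu$ and $q_\nu$ are not orthogonal, then $p_\mu^+\J p_\nu^-$ is non-zero. It consists of vectors of weight $\mu+\nu^*$, where $\nu^*$ is the highest weight dual to $\nu$. The only dominant root is $\varpi+\varpi^*$, so $\mu+\nu^*\in\{0,\varpi+\varpi^*\}$. Taking $\mu=\nu$ gives $\mu\in\{0,\varpi,\varpi^*\}$. For two different members of this set the condition fails. Hence the $q_\mu$ have orthogonal central supports, and so are central.
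\end{proof}
\end{lem}

We will also use Whitehead's lemma (see \cite{Jac}) in the following form. A Lie homomorphism from $\sln$ into the quotient of a Lie algebra by a central subspace lifts to a Lie homomorphism into that Lie algebra, and the lift is unique. By uniqueness, the lift preserves involutions if the original map does.

\begin{prop}\label{P inner}
Suppose $E$ and $F$ have no Euclidean part and are of inner type. Suppose also that $\A$ and $\B$ are factors, or that $U$ maps the central elements of $E$ onto those of $F$. Then there are a Jordan $*$-isomorphism $\Phi:\A\to\B$ and a central $z\in LS(\B)$ with support $\id$ such that $U-z\Phi$ has central values and vanishes on $[\A,X]$.
\begin{proof}
We start by showing that $\Theta(\ad\A)=\ad\B$. By Theorem \ref{T inner}, $\mathfrak m=\Theta(\ad\A)$ is a perfect ideal of $\g(F)=\ad\B\oplus\z$. Its projection $\mathfrak p$ to $\z$ is perfect, so
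\[
\mathfrak p=[\mathfrak p,\mathfrak p]=[\mathfrak m,\mathfrak p]\subseteq\mathfrak m,
\]
and the elements of $\mathfrak p$ have central values. If $\B$ is a factor, they take values in a fixed line. Such operators form a solvable Lie algebra, so $\mathfrak p=0$. Under the other hypothesis, $\Theta^{-1}(\mathfrak p)$ consists of operators $\ad a$ with central values, and $\mathfrak p=0$ by Lemma \ref{L intertwine}(2). Thus $\Theta(\ad\A)\subseteq\ad\B$, and equality follows by symmetry.

By Whitehead's lemma there is a $*$-representation $\pi:\sln\to\B$ with $\Theta(\ad x)=\ad\pi(x)$. As $\sln$-modules, $\B/Z(\B)$ and $\A/Z(\A)$ are isomorphic. So Lemma \ref{L rep} applies with $\J=\B$. The ideal $\Theta^{-1}(\ad q_0\B)$ of $\ad\A$ commutes with $\ad\sln$. It therefore commutes with the Lie ideal generated by $\ad\sln$, which is all of $\ad\A$. Hence it is zero, and $q_0\B$ is commutative. Our standing assumption on $\B$ gives $q_0=0$.

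Replace $\B$ by $q_+\B\oplus(q_-\B)^{op}$. This changes neither the Jordan structure, nor the invariance of $F$, nor the Lie algebra $\ad\B$, and it replaces $\pi$ by $(q_+-q_-)\pi$. We may therefore assume that $\pi$ extends to a unital $*$-homomorphism of $M_n$. Put $e_{ij}'=\pi(e_{ij})$, and let $\cD$ be the relative commutant of these matrix units. Since $\Theta$ maps root spaces onto root spaces, there are unital linear bijections $\theta_{ij}:\cC\to\cD$ with
\[
\Theta(\ad(e_{ij}c))=\ad(e_{ij}'\theta_{ij}(c)).
\]
For distinct $i,j,k$ they satisfy $\theta_{ik}(cd)=\theta_{ij}(c)\theta_{jk}(d)$ and $\theta_{ji}(c^*)=\theta_{ij}(c)^*$. So they all equal one $*$-isomorphism $\theta$. Define $\Phi(e_{ij}c)=e_{ij}'\theta(c)$ for all $i,j$. Then $\Phi^{-1}U$ commutes with $\ad r$ for every root element $r$, and Lemma \ref{L intertwine}(1) gives the representation. The support of $z$ is $\id$ because $W$ is full and $U$ is injective on $e_{12}W$.
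\end{proof}
\end{prop}

We can now state the main result for real spaces.

\begin{thm}\label{T real}
Suppose $U:E\to F$ is a surjective isometry between real invariant spaces over $\A$ and $\B$.
\begin{enumerate}
\item If $\A$ and $\B$ are factors and neither $E$ nor $F$ is Euclidean, then there are a $*$-isomorphism or $*$-anti-isomorphism $\Phi:\A\to\B$, a real number $\lambda\neq0$ and a real linear functional $\phi$, vanishing on $E\cap[\A,X]$, such that
\[
U(x)=\lambda\Phi(x)+\phi(x)\id\qquad(x\in E).
\]
\item If neither $E$ nor $F$ has a Euclidean part and $U$ maps the central elements of $E$ onto those of $F$, then there are a Jordan $*$-isomorphism $\Phi:\A\to\B$ and a self-adjoint central $z\in LS(\B)$ with support $\id$ such that $U(x)-z\Phi(x)$ is central for every $x\in E$.
\end{enumerate}
\begin{proof}
By Lemmas \ref{L factor} and \ref{L symbol}, Proposition \ref{P inner} applies in both cases. The operator $z$ is self-adjoint because $z\Phi(e_{12}w+e_{21}w^*)$ is self-adjoint for every $w$ in the full bimodule $W$. A Jordan $*$-isomorphism of factors is a $*$-isomorphism or a $*$-anti-isomorphism.
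\end{proof}
\end{thm}

\begin{rem}
The hypothesis on central elements in (2) cannot be omitted, since invariance places no restriction on their norms. Let $\A=\mathcal R\,\overline{\otimes}\,\ell^\infty$, where $\mathcal R$ is the hyperfinite II$_1$ factor. Let $E_1$ consist of the self-adjoint elements of $L^1(\A)$ with centre-valued trace zero. This space is separable, so $Z(\A)^{sa}$ contains an isometric copy $E_2$ of it. Then $E_1\oplus_1E_2$ is an invariant space with no Euclidean part, and it has an isometry which interchanges $E_1$ and $E_2$.
\end{rem}

The functional in (1) does occur. On the self-adjoint part of a II$_1$ factor, $x\mapsto x-2\tau(x)\id$ is an isometry for the norm $\norm{x-\tau(x)\id}_\infty+|\tau(x)|$. For symmetric spaces (as defined in \cite{dJC}) it disappears. The next result was proved in \cite{GH} for type II factors and order continuous norms.

\begin{cor}
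Suppose $E$ and $F$ are the self-adjoint parts of non-zero symmetric spaces over infinite-dimensional semi-finite factors, and neither is Euclidean. Then every surjective isometry $U:E\to F$ is a real multiple of a $*$-isomorphism or $*$-anti-isomorphism.
\begin{proof}
The map $\Phi$ in Theorem \ref{T real} scales the trace. After transporting $F$ by $\lambda^{-1}\Phi^{-1}$, we may therefore assume that both spaces are symmetric over $\A$ and that $U(x)=x+\phi(x)\id$. The two bimodules have the same blocks, so $E=F$ as sets. Suppose $\phi\neq0$. Then $\id\in E$. If $\A$ were of type I, we would have $X=\A=[\A,\A]$ and $\phi=0$. So $\A$ is of type II.

Every $x\in E$ has the same singular value function as a self-adjoint element which is off-diagonal for a $2\times2$ system of matrix units. Such an element is a commutator and is fixed by $U$. So the norms of $E$ and $F$ agree. It follows that $|1+\phi(\id)|=1$. If $\phi(\id)=0$, then $U^k(x)=x+k\phi(x)\id$ is unbounded in $k$ for some $x$. Hence $\phi(\id)=-2$. Thus $\A$ is a II$_1$ factor and $\phi=-2\tau$ on $\A^{sa}$, where $\tau(\id)=1$.

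Let $p_1,\dots,p_m$, with $m\geq5$, be equivalent orthogonal projections with sum $\id$. On their real span, $U$ is the orthogonal reflection along $\id$. Its product with the change of sign of the $j$th coordinate is a rotation in the plane spanned by $\id$ and $p_j$, through an angle with cosine $2/m-1$. This rotation has infinite order, since $4/m-2$ is not an algebraic integer. So all rotations in these $m$ planes are isometries, and they generate $SO(m)$. The norm therefore equals $\norm{\id}\,\norm{\cdot}_2$ on all such spans, and by monotonicity on all of $\A^{sa}$. This contradicts the hypothesis.
\end{proof}
\end{cor}

Since arbitrary invariant norms are allowed, Theorem \ref{T real} also has isomorphic consequences.

\begin{cor}
Let $\A$ be a II$_1$ factor, let $1\leq p\leq\infty$ with $p\neq2$, and let $E=\{x\in L^p(\A)^{sa}:\tau(x)=0\}$. Every bounded group $G$ of invertible operators on $E$ which contains the inner automorphisms is contained in the group of maps $\pm\Phi$, where $\Phi$ is a Jordan $*$-automorphism of $\A$. In particular, the latter is a maximal bounded group.
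\begin{proof}
The norm $\sup_{T\in G}\norm{Tx}_p$ is invariant and equivalent to $\norm{\cdot}_p$. It is not Euclidean, since the $L^p$- and $L^2$-norms are not uniformly comparable, even up to scale, on the spaces $\M^0$. So each $T\in G$ has the form in Theorem \ref{T real}(1). As $\Phi$ preserves the trace and the $L^p$-norm, $\phi=0$, and the boundedness of the powers of $T$ and $T^{-1}$ gives $\lambda=\pm1$.
\end{proof}
\end{cor}

\section{Surjective isometries between complex invariant spaces}\label{S complex}

In this section $\A$ and $\B$ are factors. Only spaces of two-sided type remain to be considered. For these the copy of $\sln$ is carried to a pair of representations, one acting on the left and one on the right, and the unitary in the description of the isometry comes from comparing the two.

\begin{thm}\label{T complex}
Suppose $E$ and $F$ are complex invariant spaces over factors $\A$ and $\B$, and neither is Euclidean. If $U:E\to F$ is a surjective isometry, then there are a $*$-isomorphism or $*$-anti-isomorphism $\Phi:\A\to\B$, a unitary $u\in\B$, a number $\lambda>0$ and linear functionals $\phi,\psi$ on $E$ such that
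\begin{equation}\label{e main}
U(x)=\lambda u\Phi(x)+\phi(x)u+\psi(x)\id\qquad(x\in E).
\end{equation}
\begin{proof}
By Lemma \ref{L factor}, neither space has a Euclidean part. If both are of inner type, Proposition \ref{P inner} gives \eqref{e main} with $u$ a scalar. Since $\Phi(x)u=u(u^*\Phi(x)u)$, the side on which $u$ is written in \eqref{e main} does not matter. Solving \eqref{e main} for $x$ therefore shows that the inverse of a bijection of this form is again of this form. So we may assume that $F$ is of two-sided type. Let $\Lambda$, $\sigma$ and $\J$ be given by Theorem \ref{T two} for $F$.

By Whitehead's lemma there are $*$-representations $\pi_1,\pi_2:\sln\to\B$ such that $(\pi_1(x),\pi_2(x))$ represents $\sigma\Theta(\ad x)$. A vector $k\in\J$ of non-zero weight for $\ad\circ\pi_1$ lies in $[\B,\J]$. So $(k,0)$ is in the range of $\sigma\Theta$, and its weight occurs in $\g(E)$. By Theorem \ref{T weights} this weight is a root. The same holds for $\pi_2$. By Lemma \ref{L rep}, each $\pi_s$ is isotypic, with highest weight $\mu_s\in\{0,\varpi,\varpi^*\}$.

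The map $\Lambda U$ intertwines $\ad x$ with $L_{\pi_1(x)}-R_{\pi_2(x)}$, and its range contains $\J$. As in the proof of Lemma \ref{L rep}, the weight $\mu_1+\mu_2^*$ occurs in $\J$ for this action. So it occurs in $E$, which forces $\mu_1=\mu_2$. The kernel of $\Lambda U$ is an $\sln$-submodule of dimension at most one, and so lies in $X_0$. In particular $\pi_1$ and $\pi_2$ are not both zero. Passing to $\B^{op}$ replaces a pair $(a,b)$ by $(-b,-a)$. After doing so if necessary, we may assume that $\pi_1$ and $\pi_2$ extend to unital $*$-homomorphisms of $M_n$.

As $\B$ is a factor, there is a unitary $v\in\B$ with $v\pi_2(\cdot)v^*=\pi_1$. Put $e_{ij}'=\pi_1(e_{ij})$, let $\cD$ be the relative commutant of these matrix units, and define
\[
V(x)=\Lambda U(x)v^*.
\]
If $\sigma\Theta(D)=(a,b)$, then $VD=(L_a-R_{vbv^*})V$, and we write $\sigma'(D)$ for the class of $(a,vbv^*)$. The map $V$ intertwines $\ad e_{ij}$ with $\ad e_{ij}'$ for $i\neq j$. Hence $V(e_{ij}w)=e_{ij}'t(w)$ for a single injective linear map $t:W\to LS(\cD)$. Since $\J v^*=\J$, the range of $t$ contains a non-zero ideal of $\cD$.

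Let $D\in\g_{ij}(E)$ have symbol $(a,b)$. For reasons of weight, $\sigma'(D)$ is represented by a pair $(e_{ij}'d_1,e_{ij}'d_2)$ with $d_1,d_2\in\cD$. Evaluation on $X_{jk}$ and $X_{ki}$ gives
\begin{equation}\label{e t}
t(aw)=d_1t(w),\qquad t(wb)=t(w)d_2\qquad(w\in W).
\end{equation}
Taking $D=\ad(e_{ij}c)$, we obtain maps $\theta_1,\theta_2:\cC\to\cD$, uniquely determined by $t(cw)=\theta_1(c)t(w)$ and $t(wc)=t(w)\theta_2(c)$. They are injective unital homomorphisms, and they preserve adjoints because $\sigma'$ does. They are also surjective. Indeed, for $d\in\cD$ the range of $\sigma'$ contains $(e_{12}'d,ve_{12}'dv^*)$, which comes from $\ad(e_{12}'d)\in\g(F)$. Its component of weight $\ep_1-\ep_2$ is $\sigma'(D)$ for some $D\in\g_{12}(E)$, and \eqref{e t} shows that $d=\theta_1(a)$. For $\theta_2$ one uses $\ad(v^*e_{12}'dv)$.

Put $\kappa=\theta_2^{-1}\theta_1$ and $s=\theta_2^{-1}t:W\to LS(\cC)$, so that $s(cwd)=\kappa(c)s(w)d$. Let $e\in W$ be a non-zero projection. For $c\in e\cC e$ we have $s(e)c=\kappa(c)s(e)$. So $s(e)^*s(e)$ commutes with the factor $e\cC e$, and equals $\lambda^2e$ for some $\lambda>0$. Since the projections in $W$ are directed, $\lambda$ does not depend on $e$. By Lemma \ref{L module}(1), $s=\lambda L_k$ for some $k\in\cC$, and then $k^*k=\id$ and $kc=\kappa(c)k$ for all $c\in\cC$. Hence the projection $kk^*$ is central, and $k$ is unitary.

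Define a $*$-isomorphism $\Phi_0:\A\to\B$ by $\Phi_0(e_{ij}c)=e_{ij}'\theta_2(c)$, and put $\Delta x=k^*\Phi_0^{-1}(Vx)$. For a root element $r=e_{ij}c$ we have
\[
\Delta[r,x]=k^*e_{ij}\kappa(c)\Phi_0^{-1}(Vx)-k^*\Phi_0^{-1}(Vx)r=[r,\Delta x].
\]
On the blocks $\Delta$ is multiplication by $\lambda$. By Lemma \ref{L intertwine}(1), $\Delta x=\lambda x+\phi(x)\id$ for a linear functional $\phi$. With $u=\Phi_0(k)v$ and $\Phi=v^*\Phi_0(\cdot)v$, this reads
\[
\Lambda U(x)=\lambda u\Phi(x)+\phi(x)u.
\]
We obtain \eqref{e main} with $\psi=-\phi_F\circ U$.
\end{proof}
\end{thm}

In particular, the isometric class of a non-Euclidean invariant space determines the underlying factor up to $*$-isomorphism or $*$-anti-isomorphism. The following special case extends Kadison's theorem, for factors, to all equivalent weakly unitarily invariant norms. It covers the numerical radius and the $q$-numerical radius studied in \cite{Chan} and \cite{GP}.

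\begin{cor}
Let each of $E$ and $F$ be an infinite-dimensional factor, or a non-zero closed ideal in one, equipped with a weakly unitarily invariant norm equivalent to the operator norm. Then every surjective isometry from $E$ onto $F$ has the form \eqref{e main}.
\begin{proof}
An infinite-dimensional semi-finite factor has matrix subalgebras $\M$ of every size with finite unit. The operator norm and the $L^2$-norm are not uniformly comparable, even up to scale, on the spaces $\M^0$. So neither space is Euclidean.
\end{proof}
\end{cor}

\begin{rem}
Both functionals in \eqref{e main} are needed. On a II$_1$ factor let $\Lambda x=x+\tau(x)\id$, and consider the invariant norm $\norm{\Lambda x}_\infty$. For every unitary $u$ the map
\[
\Lambda^{-1}L_u\Lambda:\ x\mapsto ux+\tau(x)u-\tfrac12\bigl(\tau(ux)+\tau(x)\tau(u)\bigr)\id
\]
is a surjective isometry. The Euclidean exception is also unavoidable, as $L^2(\A)$ shows.
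\end{rem}

\begin{rem}
We close with the cases that are not covered. The assumption $n\geq6$ was used to find three disjoint pairs of indices in Section \ref{S Euclid}. For the excluded factors the isometry groups are described in \cite{GL,GG}, and for $M_4$ an additional group appears in the complex case. Our method gives no information about commutative algebras, where unitary conjugation is trivial. We have proved Theorem \ref{T complex} for factors only, and leave open the description of isometries between complex invariant spaces of two-sided type over algebras with non-trivial centre.
\end{rem}

\end{document}
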